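\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremIntro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\MB}{\mathcal B}
\newcommand{\ML}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\title{Polyhedral Branching Rules and Toric Degenerations\\ for Symmetric Pairs}
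\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gelfand--Tsetlin and Berenstein--Zelevinsky rules express certain branching multiplicities as numbers of lattice points in the slices of a convex polyhedral cone. For the classical symmetric pairs, Howe, Jackson, Lee, Tan and Willenbring found such cones, together with toric degenerations of the branching algebras, in a stable range of weights. We determine the symmetric pairs for which they exist for all weights. If $G$ is simply connected and $K$ is the fixed subgroup of an involution, this happens if and only if $\pi_1(K)$ is torsion-free. In particular, it happens for $\Sp_{2p}\times\Sp_{2q}\subset\Sp_{2p+2q}$, $\Spin_9\subset F_4$ and $F_4\subset E_6$. Whenever there is torsion, we find a ray of weights along which the multiplicities are not the Ehrhart function of any rational polytope.
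\end{abstract}

\tableofcontents

\section{Introduction}

We study the restriction of irreducible representations from a complex semisimple group $G$ to the fixed subgroup $K$ of an involution. The model result is the rule of Gelfand and Tsetlin \cite{GT} for $\SO_{n-1}\subset\SO_n$, which is given by linear inequalities on the highest weights. Berenstein and Zelevinsky \cite{BZ} proved that the multiplicities for a diagonal subgroup $H\subset H\times H$, and for a Levi subgroup, count the lattice points in the slices of a rational polyhedral cone. We call such a formula a polyhedral branching rule. Okounkov \cite{Ok} showed that multiplicities are governed asymptotically by convex bodies in great generality, but these bodies need not give exact counts. In this paper, we decide which symmetric pairs have a polyhedral branching rule.

\smallskip

The algebraic counterpart of a polyhedral rule is a toric degeneration of the branching algebra, whose graded pieces are the multiplicity spaces. Howe, Jackson, Lee, Tan and Willenbring \cite{HJLTW} constructed these degenerations for the classical symmetric pairs in the stable range, where the weights have few nonzero parts compared with the rank. Manon \cite{Ma} constructed them for diagonal and Levi subgroups, using the dual canonical basis. Outside the stable range, there are combinatorial rules for several further classical pairs \cite{Le,Su,Kw,JK}. Some of these are polyhedral, for instance Sundaram's rule for $\Sp_{2n}\subset\SL_{2n}$, see also \cite{KT}. These results leave open the question for a general symmetric pair, which we answer as follows.

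\begin{theoremIntro}[Theorem~\ref{thm:main}]
Let $G$ be a simply connected complex semisimple group and let $K$ be the fixed subgroup of an involution. The following are equivalent.
\begin{enumerate}
\item[(a)] The group $\pi_1(K)$ is torsion-free.
\item[(b)] The branching algebra of $(G,K)$ has a normal toric degeneration.
\item[(c)] The pair $(G,K)$ has a polyhedral branching rule.
\item[(d)] For all dominant $\lambda$ and $\mu$, the multiplicity of $V^K_{n\mu}$ in $V_{n\lambda}$, as a function of $n\ge1$, is the Ehrhart function of a rational polytope.
\end{enumerate}
\end{theoremIntro}

In particular, the stable range in \cite{HJLTW} can be removed for $\Sp_{2p}\times\Sp_{2q}\subset\Sp_{2p+2q}$. It cannot be removed for $\SO_n\subset\SL_n$ with $n\ge3$, if the special fibre is to remain normal. Our cones are Newton--Okounkov cones of explicit valuations. We prove that they are polyhedral, but we do not list their facets.

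\smallskip

The valuations come from the Bott--Samelson resolutions of $K$-orbit closures in the flag variety \cite{RS,BE,Br}. For Schubert varieties, valuations of this kind give the string polytopes and their relatives \cite{Ka,FO}, and the proofs use crystal bases. We use the Kawamata--Viehweg vanishing theorem instead. It reduces the problem to showing that one lattice point, defined by the anticanonical class, lies in the interior of the cone. An essential input is that the weight $2\rho_K-\rho$ is dominant, a condition used by He and Thomsen \cite{HT} to construct Frobenius splittings of orbit closures. For the converse, we test multiplicities along a single ray, as Kahle and Micha{\l}ek did for plethysm \cite{KM}.

\medskip

\noindent{\bf Outline.} Section~\ref{sec:prelim} collects the background on symmetric pairs in Section~\ref{sec:pairs}, Bott--Samelson towers in Section~\ref{sec:towers}, and valuations in Section~\ref{sec:val}. In Section~\ref{sec:sl3}, we show that $(\SL_3,\SO_3)$ has no polyhedral rule, and in Section~\ref{sec:torsion} we extend this to all pairs with torsion. In Section~\ref{sec:criterion}, we prove the interior point criterion, see Theorem~\ref{thm:criterion}. In Section~\ref{sec:free}, we verify it for the torsion-free pairs and deduce Theorem~\ref{thm:main}.

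\section{Preliminaries}\label{sec:prelim}

All varieties and groups are defined over $\CC$. We write line bundles additively and use the same symbol for a divisor and its class.

\subsection{Symmetric pairs and their branching algebras}\label{sec:pairs}

Let $G$ be simply connected and semisimple, let $\theta$ be an involution of $G$, and let $K=G^\theta$, which is connected and reductive. Choose a $\theta$-stable maximal torus and Borel subgroup $T\subset B$. They meet $K$ in a maximal torus and a Borel subgroup $T_K\subset B_K$. We write $\Lambda_G,\Lambda_K$ for the weight lattices, $\rho,\rho_K$ for the half-sums of positive roots, and $\alpha_i,\omega_i,s_i$ for the simple roots, fundamental weights and simple reflections of $G$. A root fixed by $\theta$ is \emph{imaginary}. It is \emph{compact} or \emph{noncompact} according as $\theta$ acts on its root space by $1$ or $-1$.

We denote by $[\lambda:\mu]$ the multiplicity of the irreducible $K$-module $V^K_\mu$ in the irreducible $G$-module $V_\lambda$. Let $X=G/B$, and index its line bundles $\ML_\lambda$ so that $H^0(X,\ML_\lambda)=V_\lambda^*$ for dominant $\lambda$. The \emph{branching algebra} is
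\[
\MB=\bigoplus_\lambda H^0(X,\ML_\lambda)^{U_K},
\]
where $U_K$ is the unipotent radical of $B_K$. We grade it by $\Lambda_G\times\Lambda_K$ so that the piece of degree $(\lambda,\mu)$ has dimension $[\lambda:\mu]$.

\begin{definition}
A \emph{polyhedral branching rule} consists of a lattice $\Lambda$, a rational polyhedral cone $C\subseteq\Lambda_\RR$ and a homomorphism $\varphi\colon\Lambda\to\Lambda_G\times\Lambda_K$ such that
\[
[\lambda:\mu]=|C\cap\varphi^{-1}(\lambda,\mu)|
\]
for all dominant $\lambda$ and $\mu$. A \emph{normal toric degeneration} of $\MB$ is a flat family of $\Lambda_G\times\Lambda_K$-graded algebras over $\mathbb A^1$ with general fibre $\MB$ and special fibre $\CC[C\cap\Lambda]$. Here $C$ is a rational polyhedral cone, and the special fibre is graded by a homomorphism $\varphi\colon\Lambda\to\Lambda_G\times\Lambda_K$.
\end{definition}

Every symmetric pair is a product of irreducible ones. By Cartan's classification \cite[Chapter~X]{He}, the irreducible pairs with $\pi_1(K)$ torsion-free are the following.
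\begin{itemize}
\item[(H)] The Hermitian pairs, for which $K$ is a Levi subgroup of $G$.
\item[(D)] The pairs $(H\times H,H)$, $(\SL_{2n},\Sp_{2n})$, $(\Spin_{2n},\Spin_{2n-1})$ and $(E_6,F_4)$. Here $\theta$ is a diagram automorphism. It exchanges two sets of nodes $J$ and $\theta J$ with no edges between them, and it fixes the other nodes.
\item[(R)] The rank one pairs $(\Spin_{2n+1},\Spin_{2n})$ with $n\ge2$, and $(F_4,\Spin_9)$.
\item[(C)] The pairs $(\Sp_{2p+2q},\Sp_{2p}\times\Sp_{2q})$ with $p\ge q\ge1$, which have rank $q$.
\end{itemize}
All other irreducible pairs have $\pi_1(K)=\ZZ/2$. They are $(\SL_n,\SO_n)$ with $n\ge3$, the pairs
\[
O(p,q):=(\Spin_{p+q},\Spin_p\cdot\Spin_q)\quad\text{with }p,q\ge3,
\]
the pair $(G_2,\SO_4)$, and the seven exceptional pairs in Table~\ref{tab:levi}.

\subsection{Bott--Samelson towers}\label{sec:towers}

Let $Z_0=K/B_K$, which is a closed $K$-orbit in $X$, and let $P_i\supset B$ be the minimal parabolic subgroups. Given a word $(i_1,\dots,i_m)$ and $k\le m$, we define
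\[
Z_k=\{(F_0,\dots,F_k)\in Z_0\times X^k: F_{j-1}\text{ and }F_j\text{ have the same image in }G/P_{i_j}\text{ for all }j\}.
\]
Then $Z:=Z_m$ is a tower of $\PP^1$-bundles over $Z_0$. Let $p_j\colon Z\to X$ be the map given by $F_j$, let $Y_j$ be its image, and put $\pi=p_m$. The $K$-stable divisors $\partial_j=\{F_j=F_{j-1}\}$ cross normally, and we put $\partial=\sum_j\partial_j$. We identify $Z_k$ with $\partial_{k+1}\cap\dots\cap\partial_m$, on which $\pi=p_k$. We have $\Pic Z=\Pic Z_0\oplus\bigoplus_j\ZZ\partial_j$, and $\partial_j$ restricts to $\ML_{\alpha_{i_j}}$ on $Z_0$.

As for the usual Bott--Samelson varieties \cite[Section~2.2]{BK}, we have
\begin{equation}\label{eq:step}
p_j^*\ML_\lambda=p_{j-1}^*\ML_{s_{i_j}\lambda}+\langle\lambda,\alpha_{i_j}^\vee\rangle\,\partial_j .
\end{equation}
Indeed, the two sides agree on the fibres of $Z_j\to Z_{j-1}$ and on the section $\partial_j$. The relative tangent bundle of this map is $p_j^*\ML_{\alpha_{i_j}}$. Since $\alpha_{i_j}=\rho-s_{i_j}\rho$, it equals $p_j^*\ML_\rho-p_{j-1}^*\ML_\rho+\partial_j$. Summing over $j$ gives
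\begin{equation}\label{eq:canonical}
-K_Z=\partial+\pi^*\ML_\rho+p_0^*\ML_\chi,\qquad\text{where }\chi=2\rho_K-\rho|_{T_K}
\end{equation}
and $\ML_\chi$ is a line bundle on $Z_0$.

\begin{definition}
A word is \emph{birational} if $Z_k\to Y_k$ is birational for every $k$. It is \emph{complete} if, in addition, $Y_m=X$.
\end{definition}

Since $K$ has finitely many orbits on $X$, each $Y_k$ has a dense orbit. We say that $Y_k$ is \emph{split} if some Borel subgroup in that orbit contains a $\theta$-stable maximal torus with no noncompact imaginary roots.

\begin{lemma}\label{lem:raise}
Suppose that $(i_1,\dots,i_k)$ is birational and $Y_k$ is split. If a further letter gives $Y_{k+1}\neq Y_k$, then the longer word is birational and $Y_{k+1}$ is split. In particular, the word can be extended to a complete word.
\end{lemma}

\begin{proof}
We use the description of the $K$-orbits on a fibre of $X\to G/P_i$ from \cite{RS}. Let $T'\subset B'$ be as in the definition, and let $\alpha$ be the simple root of $(B',T')$ given by the new letter. The orbit of $B'$ is dense in the fibre through $B'$ unless $\alpha$ is noncompact imaginary, or $\theta\alpha$ is a positive root different from $\alpha$. Only the second case can occur here. In that case the orbit meets the fibre in one point, and the rest of the fibre lies in the orbit of $s_\alpha B'\supset T'$. This proves the first claim. If no letter enlarges $Y_k$, then $Y_k=X$.
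\end{proof}

For a $\theta$-stable parabolic subgroup $Q\supseteq B$, we write $Y_Q\subseteq X$ for the preimage of the closed orbit $K/(K\cap Q)\subseteq G/Q$. It is a smooth variety.

\begin{example}\label{ex:layer}
Suppose that $\theta$ is inner, and let $\gamma_1,\dots,\gamma_q$ be pairwise non-adjacent noncompact simple roots, where $q$ is the rank of the symmetric pair. We call the corresponding word an \emph{initial layer}. Here $Z_q\cong Y_q=Y_Q$, where the Levi subgroup of $Q$ has simple roots $\gamma_1,\dots,\gamma_q$. The torus of the dense orbit is the Cayley transform of $T$ by these roots. Its split part has the maximal dimension $q$, so $Y_q$ is split \cite[Section~VI.7]{KnB}.

Since $\gamma_j$ is noncompact, $B_K$ acts on $P_{\gamma_j}/B$ through a torus. So the $j$-th $\PP^1$-bundle has a second $K$-stable section $\partial_j'$, disjoint from $\partial_j$. Restricting to $\partial_j$ shows that
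\begin{equation}\label{eq:poles}
\partial_j=\partial_j'+p_0^*\ML_{\gamma_j}\quad\text{in }\Pic Z_q .
\end{equation}
\end{example}

\subsection{Valuations and toric degenerations}\label{sec:val}

Fix a complete word. The flag $Z_m\supset Z_{m-1}\supset\dots\supset Z_0$ defines a $K$-invariant valuation $\nu=(\nu_1,\dots,\nu_m)$ on functions, sections and divisors. Here $\nu_m$ is the order of vanishing along $Z_{m-1}$, then $\nu_{m-1}$ is the order of the leading coefficient along $Z_{m-2}$, and so on. We order $\ZZ^m$ lexicographically, starting from the last coordinate. Note that $\nu(\partial_j)$ is the $j$-th unit vector. We define
\[
S=\{(\lambda,\nu(\pi^*f)):0\ne f\in H^0(X,\ML_\lambda)\}\subseteq\Lambda:=\Lambda_G\times\ZZ^m,
\qquad
\mu(\lambda,a)=\Big(\lambda-\sum_ja_j\alpha_{i_j}\Big)\Big|_{T_K}.
\]

\begin{proposition}\label{prop:degeneration}
If $S$ is the set of lattice points of a rational polyhedral cone, then $\MB$ has a normal toric degeneration to $\CC[S]$, graded by $(\lambda,a)\mapsto(\lambda,\mu(\lambda,a))$.
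\end{proposition}

\begin{proof}
The valuation filters $H^0(X,\ML_\lambda)$ by $K$-submodules. Taking leading coefficients embeds the subquotient of value $a$ in $H^0(Z_0,\ML_{\mu(\lambda,a)})$, which is irreducible or zero. So for $(\lambda,a)\in S$ this subquotient is $(V^K_{\mu(\lambda,a)})^*$, and its space of $U_K$-invariants is a line. By complete reducibility, the associated graded algebra of $\MB$ is $\CC[S]$. As $S$ is finitely generated, the Rees algebra construction of \cite{Ca,An} gives the flat family.
\end{proof}

\begin{example}
For $(\SL_2\times\SL_2,\SL_2)$ we have $Z=\PP^1\times\PP^1$, and $\partial$ is the diagonal. The semigroup is $S=\{(\lambda_1,\lambda_2,a):0\le a\le\min(\lambda_1,\lambda_2)\}$, and $\mu=\lambda_1+\lambda_2-2a$. This is the Clebsch--Gordan rule.
\end{example}

\section{Branching cones for symmetric pairs}

We treat the pairs with torsion first. They are all ruled out by the same function, which already appears for the smallest of them.

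\subsection{The pair \texorpdfstring{$(\SL_3,\SO_3)$}{(SL3,SO3)}}\label{sec:sl3}

\begin{definition}
Let $h(n)=n/2+1$ for even $n$, and $h(n)=(n-1)/2$ for odd $n$. A pair of dominant weights $(\lambda,\mu)$ is an \emph{obstruction} if $[n\lambda:n\mu]=h(n)$ for all $n\ge1$.
\end{definition}

\begin{lemma}\label{lem:notEhrhart}
The function $h$ is not the Ehrhart function of a rational polytope.
\end{lemma}

\begin{proof}
Such a polytope $P$ would be a segment of lattice length $1/2$. Since $h(2)=2$, the endpoints of $2P$ are lattice points $x$ and $x+v$, with $v$ primitive. Since $h(3)=1$, there is a lattice point of the form $\frac32x+tv$. Then $\frac12x+tv$ is a lattice point, and doubling it shows that $2t\in\ZZ$. After subtracting a multiple of $v$, we may assume that $t\in\{0,\frac12\}$. This gives a lattice point of $P$, whereas $h(1)=0$.
\end{proof}

\begin{proposition}\label{prop:sl3}
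The $\SO_3$-module of dimension $2n+1$ has multiplicity $h(n)$ in the $\SL_3$-module $V_{2n\rho}$. Hence $(\SL_3,\SO_3)$ has an obstruction.
\end{proposition}

\begin{proof}
Write $\langle r\rangle=z^r-z^{-r}$. If $\lambda+\rho=A\omega_1+B\omega_2$, then the character of $\SO_3$ on $V_\lambda$ is the principal specialisation
\begin{equation}\label{eq:principal}
\frac{\langle A\rangle\langle B\rangle\langle A+B\rangle}{\langle1\rangle^2\langle2\rangle},
\end{equation}
where $z^2$ corresponds to the positive root. Take $A=B=2n+1$. The highest weight that occurs is $4n$ times the root. So the required multiplicity is the coefficient of $x^{3n}$ in
\[
\frac{(1-x^{2n+1})^2(1-x^{4n+2})}{(1-x)(1-x^2)} .
\]
This coefficient is $(\lfloor 3n/2\rfloor+1)-2(\lfloor (n-1)/2\rfloor+1)=h(n)$.
\end{proof}

\subsection{Pairs with torsion}\label{sec:torsion}

We transport the obstruction to other pairs in two ways: by taking invariants under a factor of $K$, and by passing from a Levi subgroup to $G$.

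\begin{lemma}\label{lem:base}
The pairs $O(3,3)$, $O(3,4)$, $O(4,4)$ and $(G_2,\SO_4)$ have obstructions.
\end{lemma}

\begin{proof}
We use the following theorem of Gelbart and Knapp \cite{Ge,Kn}. Let $k\le l$ and let $\lambda$ be a partition with at most $k$ parts. In the irreducible $\SO_{k+l}$-module of highest weight $\lambda$, consider the $\SO_l$-invariants. As an $\SO_k$-module, they are isomorphic to the irreducible $\GL_k$-module of highest weight $\lambda$.

Taking $k=3$ and $\lambda=n(4,2,0)$, Proposition~\ref{prop:sl3} gives obstructions for $O(3,3)$ and $O(3,4)$. Since $O(3,3)$ is the pair $(\SL_4,\SO_4)$, taking $k=l=4$ then gives one for $O(4,4)$.

For $G_2$, the group $K$ is generated by a long root subgroup $\SL_2$ and a short root subgroup $\SL_2$, which commute. Let $y$ and $z$ be their respective torus coordinates. Put $t=y+y^{-1}$, $c_k=z^k+z^{-k}$ and $U_s=(y^s-y^{-s})/(y-y^{-1})$. If $\lambda+\rho=A\omega_1+B\omega_2$ with $\omega_1$ short, then Weyl's formula reads
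\[
\operatorname{ch}V_\lambda=\frac{\langle A\rangle U_{A+2B}-\langle A+3B\rangle U_{A+B}+\langle 2A+3B\rangle U_B}{\langle1\rangle(t-c_1)(t-c_3)} .
\]
We integrate over the long root $\mathrm{SU}(2)$, for which the $U_s$ are orthonormal. For $0<z<1$ we have $(t-c_k)^{-1}=-\sum_{s\ge1}z^{ks}U_s$ and $c_3-c_1=\langle1\rangle\langle2\rangle$. Partial fractions give
\[
\int\frac{U_s}{(t-c_1)(t-c_3)}=\frac{z^s-z^{3s}}{\langle1\rangle\langle2\rangle}.
\]
So the invariants of the long root $\SL_2$ in $V_\lambda$ have character
\[
\frac{\langle2A+2B\rangle-\langle2A\rangle-\langle2B\rangle}{\langle1\rangle^2\langle2\rangle}.
\]
This is equal to \eqref{eq:principal}, and Proposition~\ref{prop:sl3} gives the obstruction.
\end{proof}

\begin{lemma}\label{lem:face}
Let $Q\supseteq B$ be a $\theta$-stable parabolic subgroup, and let $G'$ be the derived group of its Levi subgroup $L$. If $(G',K')$ has an obstruction, where $K'=(G')^\theta$, then so does $(G,K)$.
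\end{lemma}

\begin{proof}
Let $(\lambda',\mu')$ be an obstruction. Since $h(2)$ and $h(3)$ are nonzero, there is an element $\gamma$ of the root lattice of $L$ such that $\mu'$ is the restriction of $\lambda'-\gamma$. Extend $\lambda'$ to a weight of $G$, and add a large multiple of $2\rho-2\rho_L$ to obtain $\lambda$. Then $\lambda$ and $\mu=(\lambda-\gamma)|_{T_K}$ are dominant.

Grade $V_{n\lambda}$ by a $\theta$-invariant cocharacter defining $Q$. The $T_K$-weight space of weight $n\mu$ lies in the top degree. The top degree is the irreducible $L$-module of highest weight $n\lambda$, and it is fixed by the unipotent radical of $Q$. So the $K$-highest vectors of weight $n\mu$ are the $K'$-highest vectors of weight $n\mu'$ in this module. Therefore $[n\lambda:n\mu]=h(n)$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{llcll}
\toprule
$G$ & Type of $K$ & Painted node & Nodes of $L$ & $(G',K')$\\
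\midrule
$F_4$ & $C_3A_1$ & $2$ & $1,2,3$ & $O(3,4)$\\
$E_6$ & $C_4$ (outer) & $2$ & $2,\dots,5$ & $O(3,5)$\\
$E_6$ & $A_5A_1$ & $3$ & $1,\dots,5$ & $O(4,6)$\\
$E_7$ & $D_6A_1$ & $6$ & $2,\dots,7$ & $O(4,8)$\\
$E_7$ & $A_7$ & $5$ & $2,\dots,7$ & $O(6,6)$\\
$E_8$ & $E_7A_1$ & $7$ & $2,\dots,8$ & $O(4,10)$\\
$E_8$ & $D_8$ & $5$ & $2,\dots,8$ & $O(6,8)$\\
\bottomrule
\end{tabular}
\caption{Vogan diagrams and Levi subgroups for the proof of Theorem~\ref{thm:negative}, in Bourbaki's numbering. The painted node is the only noncompact simple root. In the inner cases, the roots of $K$ are those with an even coefficient at this node.}
\label{tab:levi}
\end{table}

\begin{theorem}\label{thm:negative}
Every irreducible symmetric pair with $\pi_1(K)=\ZZ/2$ has an obstruction.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:face}, choosing $B$ to suit each case. The stabiliser of an isotropic line and its orthogonal hyperplane reduces $(\SL_n,\SO_n)$ to $(\SL_{n-2},\SO_{n-2})$. The stabiliser of an isotropic line in $\CC^p$ reduces $O(p,q)$ to $O(p-2,q)$, and similarly for $q$. Table~\ref{tab:levi} reduces the exceptional pairs other than $(G_2,\SO_4)$ to pairs $O(p,q)$ with $p,q\ge3$. In this way we always arrive at a pair from Proposition~\ref{prop:sl3} or Lemma~\ref{lem:base}.
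\end{proof}

\subsection{A criterion for polyhedrality}\label{sec:criterion}

Fix a complete word. To an effective divisor $E$ on $Z$, we attach the point $[E]=(E,\nu(E))$ of $\Pic Z\times\ZZ^m$. Let $\widehat C$ be the closed convex cone generated by these points. Define
\[
\iota\colon\Lambda_\RR\to(\Pic Z)_\RR\times\RR^m,\quad(\lambda,a)\mapsto(\pi^*\ML_\lambda,a),\qquad C=\iota^{-1}(\widehat C).
\]
Clearly $S\subseteq C\cap\Lambda$. Let $R=K_{Z/X}$. This is an effective divisor whose components are exactly the exceptional divisors of $\pi$. With $\one=(1,\dots,1)$, the \emph{anticanonical point} is
\[
\kappa=(2\rho,\ \nu(R)+\one)\in\Lambda .
\]

\begin{theorem}\label{thm:criterion}
If $\iota(\kappa)$ lies in the interior of $\widehat C$, then $C$ is a rational polyhedral cone and $S=C\cap\Lambda$.
\end{theorem}

The proof has a geometric step, which produces sections from interior lattice points, and a step in convex geometry.

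\begin{lemma}\label{lem:adjoint}
Let $(D,u)$ be a lattice point in the interior of $\widehat C$. Suppose that the restriction of $K_Z+\partial+D-\sum_ju_j\partial_j$ to $Z_0$ has a nonzero section. Then $K_Z+D$ has a section of value $u-\one$.
\end{lemma}

\begin{proof}
Choose finitely many effective divisors $D_s$, including all the $\partial_j$, such that $(D,u)$ is interior to the cone spanned by the $[D_s]$. The members of $|D_s|$ of value at least $\nu(D_s)$ form a $K$-stable linear system. Take a $K$-equivariant log resolution $\sigma\colon Z'\to Z$ of these systems and of $\partial$, see \cite{Ko}. Write their pullbacks as $|M_s|+F_s$, where the moving parts are base point free. Choose an ample divisor on $Z'$ of the form $\sigma^*H-F$, with $F$ effective and exceptional. The divisors $F$, $F_s$, $\sigma^*\partial$ and $K_{Z'/Z}$ are supported on a simple normal crossing divisor $\Sigma$ with $K$-stable components.

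Let $W$ be the centre of $\nu$ on $Z'$. We evaluate $\nu$ on divisors of $Z'$ using local equations at the generic point of $W$. Since the moving parts are free, we have $\nu(F_s)=\nu(D_s)$.

\medskip\noindent{\bf Claim.}
\emph{Exactly $m$ components $E_1,\dots,E_m$ of $\Sigma$ meet $W$. Their values form a basis of $\ZZ^m$, the variety $W$ is a component of their intersection, and $W\to Z_0$ is an isomorphism. If $E=\sum_iE_i$, then $K_{Z'/Z}=\sigma^*\partial-E$ near $W$.}

\smallskip
The centre $W$ dominates $Z_0$, so it has codimension at most $m$ and lies in at most $m$ components of $\Sigma$. Up to units, the local equations $x_j$ of the $\partial_j$ are monomials in the equations of these components. The values $\nu(x_j)$ form a basis of $\ZZ^m$. So there are exactly $m$ such components, the matrix of exponents is unimodular, and $\dim W=\dim Z_0$.

The map $W\to K/B_K$ is equivariant and generically finite. It is therefore finite and \'etale, and hence an isomorphism. Thus $W$ is homogeneous, and it lies in every $K$-stable divisor that it meets. Finally, complete the $x_j$ to local coordinates by functions $z_k$. The pullback of $\bigwedge_j d\log x_j\wedge\bigwedge_k dz_k$ has residue $\pm\bigwedge_kdz_k\ne0$ on $W$, so it has a simple pole along each $E_i$. This proves the claim.

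\medskip
For a small rational $\varepsilon>0$, we can write $(D-\varepsilon H,\,u-\varepsilon\nu(F))=\sum_sq_s[D_s]$ with all $q_s$ positive and rational. Then
\[
\sigma^*D\sim_\QQ A+\Delta,\qquad A=\varepsilon(\sigma^*H-F)+\sum_sq_sM_s,\qquad\Delta=\varepsilon F+\sum_sq_sF_s .
\]
Here $A$ is ample, $\Delta$ is effective and $\nu(\Delta)=u$. By the claim, $\Delta=\sum_ju_j\sigma^*\partial_j$ near $W$. In particular, the coefficients of the $E_i$ in $\Delta$ are integers. They are positive: if $D_s=\partial_j$ then, again by the claim, $F_s=\sigma^*\partial_j$ near $W$. Hence $\lfloor\Delta\rfloor\ge E$, and the fractional part $\{\Delta\}$ contains no $E_i$.

Put $N=\sigma^*D-\lfloor\Delta\rfloor\sim_\QQ A+\{\Delta\}$ and $W_k=E_1\cap\dots\cap E_k$, with $W_0=Z'$. The Kawamata--Viehweg theorem \cite[Theorem~9.1.18]{La} gives
\[
H^1\big(W_k,\ K_{W_k}+(E_{k+2}+\dots+E_m+N)|_{W_k}\big)=0\qquad\text{for }0\le k<m .
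\]
To apply it, move a small multiple of $E_{k+2}+\dots+E_m$ into $A$, so that the remaining boundary has coefficients less than $1$. It follows that sections of $K_{Z'}+E+N$ lift from $W_{k+1}$ to $W_k$, and hence from $W$ to $Z'$.

By the claim, the restriction of $K_{Z'}+E+N$ to $W$ is the line bundle in the statement of the lemma. So there is a divisor $\Gamma\in|K_{Z'}+E+N|$ that does not contain $W$. The effective divisor $\Gamma+\lfloor\Delta\rfloor-E$ lies in $|K_{Z'}+\sigma^*D|$. It therefore equals $\sigma^*\Gamma_0+K_{Z'/Z}$ for some $\Gamma_0\in|K_Z+D|$. Near $W$ we get $\sigma^*\Gamma_0=\Gamma+\Delta-\sigma^*\partial$, and so $\nu(\Gamma_0)=u-\one$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $C\subseteq\RR^d$ be a closed convex cone, let $\kappa$ be a lattice point in its interior, and let $g_1,\dots,g_r$ be nonzero integral linear forms that are nonnegative on $C$. Suppose that $x-\kappa\in C$ for every lattice point $x\in\inte C$ such that $g_i(x-\kappa)\ge0$ for all $i$. Then $C$ is rational polyhedral.
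\end{lemma}

\begin{proof}
By \cite[Theorem~18.8]{Ro}, the cone $C$ is the intersection of its tangent half-spaces. These are the sets $\{\ell\ge0\}$ where $\ker\ell$ is the unique supporting hyperplane at some boundary point $z$. Fix such $\ell$ and $z$, with $\ell(\kappa)=1$. If some $g_i(z)$ is zero, then $\ell$ is proportional to $g_i$. So assume that $g_i(z)>0$ for all $i$.

Suppose that $y\in\ZZ^d$ satisfies $0<\ell(y)<1$. The tangent cone at $z$ is $\{\ell\ge0\}$, so $y+t_0z\in\inte C$ for some $t_0$. Hence $C$ contains a ball of fixed radius about $y+tz$ for every $t\ge t_0$. By Dirichlet's theorem, there are arbitrarily large $t$ for which $tz$ is arbitrarily close to a lattice point $v$. For a suitable choice, $x=y+v$ lies in $\inte C$ and satisfies $\ell(x)<1$ and $g_i(x-\kappa)\ge0$ for all $i$. Then $x-\kappa\in C$ and $\ell(x-\kappa)<0$, which is impossible.

Therefore $\ell(\ZZ^d)=\ZZ$. So $\ell$ is one of the finitely many lattice points of the compact set $\{\ell\in C^\vee:\ell(\kappa)=1\}$.
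\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:criterion}]
For an effective divisor $E$, the restriction of $E-\sum_j\nu_j(E)\partial_j$ to the flag variety $Z_0$ has a nonzero section, so it is nef. Hence the forms $g_\beta(x)=\langle\mu(x),\beta^\vee\rangle$ are nonnegative on $C$, where $\beta$ runs over the simple roots of $K$.

Let $x\in\Lambda\cap\inte C$, write $x-\kappa=(\lambda,a)$, and suppose that $\mu(\lambda,a)$ is dominant. Since $x-\varepsilon\kappa\in C$ for small $\varepsilon>0$, the point $(D,u)=\iota(x)$ is interior to $\widehat C$. We have $K_Z+D=\pi^*\ML_\lambda+R$ and $u-\one=a+\nu(R)$. The line bundle on $Z_0$ in Lemma~\ref{lem:adjoint} is the sum of $\ML_{\mu(\lambda,a)}$ and the restriction of $R-\sum_j\nu_j(R)\partial_j$, and both have nonzero sections. So $\pi^*\ML_\lambda+R$ has a section of value $a+\nu(R)$. As $R$ is exceptional, this section is the product of the equation of $R$ and a section pulled back from $X$. Hence $x-\kappa\in S$.

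Lemma~\ref{lem:convex} now shows that $C$ is rational polyhedral. Applying the previous paragraph to $x=y+\kappa$ shows that every $y\in C\cap\Lambda$ lies in $S$.
\end{proof}

\subsection{Pairs without torsion and the classification}\label{sec:free}

In this section, we check the hypothesis of Theorem~\ref{thm:criterion} for the four torsion-free families. This completes the classification.

\begin{theorem}\label{thm:main}
Conditions (a), (b), (c) and (d) of the introduction are equivalent for every symmetric pair $(G,K)$ with $G$ simply connected and semisimple.
\end{theorem}

Fix a complete word and assume that $\chi$ is dominant. Let $\ell$ be a linear form that is nonnegative on $\widehat C$ and vanishes at $\iota(\kappa)$. The point $\iota(\kappa)$ will be interior once we know that every such $\ell$ is zero. By \eqref{eq:canonical},
\[
\iota(\kappa)=[R]+\sum_j[\partial_j]+(\pi^*\ML_\rho,0)+(p_0^*\ML_\chi,0).
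\]
Each summand lies in $\widehat C$, the last two because the line bundles are globally generated. So $\ell$ vanishes on each summand, and on $[E]$ for every exceptional divisor $E$ of $\pi$. We put
\[
\xi(D)=\ell(D,0),\qquad d_j=\xi(\partial_j),\qquad\xi_j(\lambda)=\xi(p_j^*\ML_\lambda).
\]
Then $\ell(D,a)=\xi(D)-\sum_ja_jd_j$. The form $\xi$ is nonnegative on every effective divisor that does not contain $Z_0$. In particular, each $\xi_j$ is nonnegative on dominant weights, and $\xi_0$ is a nonnegative combination of the simple coroots of $K$. We have $\xi_0(\chi)=0$. We also have $\xi_m(\rho)=0$, and so $\xi_m=0$. It follows that
\begin{equation}\label{eq:ineq}
\sum_j\nu_j(\pi^*f)\,d_j\le0\qquad\text{for every nonzero }f\in H^0(X,\ML_\lambda).
\end{equation}
Finally, \eqref{eq:step} gives the recursion
\begin{equation}\label{eq:rec}
\xi_j(\lambda)=\xi_{j-1}(s_{i_j}\lambda)+\langle\lambda,\alpha_{i_j}^\vee\rangle\,d_j .
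\end{equation}

\begin{lemma}\label{lem:zero}
If $\xi_0=0$, then $\ell=0$.
\end{lemma}

\begin{proof}
Suppose that $d_1=\dots=d_{k-1}=0$. By \eqref{eq:rec}, we have $\xi_{k-1}=0$ and $d_k=\xi_k(\rho)\ge0$. Take a section $f$ of an ample line bundle on $X$ that vanishes on $Y_{k-1}$ but not on $Y_k$. Then $\nu_k(\pi^*f)>0$ and $\nu_j(\pi^*f)=0$ for $j>k$, so \eqref{eq:ineq} gives $d_k\le0$. By induction, all $d_j$ vanish. Hence $\xi=0$ and $\ell=0$.
\end{proof}

\begin{lemma}\label{lem:layer}
If the word starts with an initial layer $\gamma_1,\dots,\gamma_q$, then $\xi_0(\gamma_j)\le d_j\le0$ for all $j\le q$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:poles}, since $\partial'_j$ does not contain $Z_0$. For large $N$, the line bundle $\ML_{N\rho}-\partial_j$ is globally generated on $Z_q\cong Y_q$, and all sections of $\ML_{N\rho}$ extend from $Y_q$ to $X$. So some section on $X$ has value $\nu(\partial_j)$, and \eqref{eq:ineq} gives $d_j\le0$.
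\end{proof}

\begin{lemma}\label{lem:levi}
Let $Q\supseteq B$ be a $\theta$-stable parabolic subgroup with Levi subgroup $L$, and put $\omega=2\rho-2\rho_L$. Suppose that $i_1,\dots,i_r$ are nodes of $L$, that $Y_r=Y_Q$, and that $\xi_0(\omega)=0$. Then $\xi_r=0$.
\end{lemma}

\begin{proof}
Write $Y=Y_Q$ and $\overline Y=K/(K\cap Q)$. The flags $F_0,\dots,F_r$ have the same image in $\overline Y$. On line bundles pulled back from $\overline Y$, the form $\xi$ is nonnegative on nef classes and vanishes on the ample class $\ML_\omega$. So it vanishes on all of them.

Let $R_r=K_{Z_r/Y}$. Formula \eqref{eq:canonical} for $Z_r$ gives
\[
p_r^*(-K_Y-\ML_\rho)=R_r+\partial_1+\dots+\partial_r+p_0^*\ML_\chi .
\]
The class $-K_Y-\ML_{2\rho}$ is pulled back from $\overline Y$. So, for $\lambda=\rho+N\omega$ with $N$ large,
\[
p_r^*\ML_\lambda=R_r+\partial_1+\dots+\partial_r+p_0^*\ML_\chi+M,
\]
where $M$ is pulled back from a globally generated line bundle on $\overline Y$. Let $g$ be the section on $Z_r$ obtained by taking general members of the last two classes, and pull it back to $Z$. The preimage of a component of $R_r$ is exceptional for $\pi$, since its image has dimension at most $(\dim Y-2)+(m-r)=\dim X-2$. So $\ell$ vanishes on each of the summands, and therefore
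\[
\xi_r(\lambda)=\sum_j\nu_j(g)\,d_j .
\]
The section $g$ descends to the smooth variety $Y$. As $\ML_\lambda$ is ample, some power $g^e$ extends to a section $f$ on $X$, and $\nu(\pi^*f)=e\,\nu(g)$. By \eqref{eq:ineq}, we get $\xi_r(\lambda)\le0$. Since $\lambda$ is regular dominant, $\xi_r=0$.
\end{proof}

\begin{proposition}\label{prop:interior}
For each pair in the families (H), (D), (R) and (C), there are a Borel subgroup $B$ and a complete word such that $\iota(\kappa)$ lies in the interior of $\widehat C$.
\end{proposition}

\begin{proof}
In each case we choose $B$ and the word, check that $\chi$ is dominant, and show that $\xi_0=0$. This suffices by Lemma~\ref{lem:zero}.

\smallskip\noindent{\bf Case (H).}
Choose $B$ so that $K$ is a standard Levi subgroup. Let $w_0$ and $w_0^K$ be the longest elements of the Weyl groups of $G$ and $K$. Any reduced word for $w_0^Kw_0$ is complete. The weight $\chi$ pairs to $1$ with every simple coroot of $K$, so $\xi_0(\chi)=0$ implies $\xi_0=0$.

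\smallskip\noindent{\bf Case (D).}
The simple coroots of $K$ are $\alpha_i^\vee$ for the fixed nodes $i$, and $\alpha_i^\vee+\alpha_{\theta i}^\vee$ for $i\in J$. The weight $\chi$ pairs to $1$ with the former and to $0$ with the latter. So $\chi$ is dominant, and $\xi_0$ is a combination of coroots of the Levi subgroup $L$ with nodes $J\cup\theta J$. Let $Q$ be the corresponding parabolic subgroup.

Start with a reduced word, of length $r$, for the longest element of the Weyl group of $J$. The flag variety of $L$ is a product of two copies of the flag variety of $J$, and $Z_0$ meets it in the diagonal. Hence this word is birational and $Y_r=Y_Q$. The torus $T$ has no noncompact imaginary roots, so we can complete the word by Lemma~\ref{lem:raise}. Lemma~\ref{lem:levi} gives $\xi_r=0$. For $i\notin J$, the recursion \eqref{eq:rec} gives $\xi_0(\omega_i)=\xi_r(\omega_i)=0$. The restrictions of these weights span $\Lambda_K\otimes\QQ$, so $\xi_0=0$.

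\smallskip\noindent{\bf Case (R).}
For $(\Spin_{2n+1},\Spin_{2n})$, take the standard positive roots. Then $\chi=(n-\frac32,\dots,\frac12,-\frac12)$, and we put $\gamma=e_n$ and $\beta=e_{n-1}+e_n$. For $(F_4,\Spin_9)$, the roots of $K$ are $\pm e_i\pm e_j$ and $\pm e_i$. We take the simple roots of $G$ to be
\[
e_2-e_3,\qquad e_1-e_2,\qquad\gamma=\tfrac12(-e_1+e_2+e_3-e_4),\qquad e_4 .
\]
Then $\rho=\frac12(9,7,5,1)$ and $\chi=\frac12(5,3,1,1)$, and we put $\beta=e_3-e_4$.

In both cases $\chi$ is dominant, and $\beta$ is the only simple root of $K$ orthogonal to it. So $\xi_0=t\beta^\vee$ with $t\ge0$. The simple root $\gamma$ is noncompact. We take it as an initial layer and complete the word by Lemma~\ref{lem:raise}. Since $\langle\gamma,\beta^\vee\rangle=1$, Lemma~\ref{lem:layer} gives $t\le0$.

\smallskip\noindent{\bf Case (C).}
Let $\CC^{2p+2q}=V_+\oplus V_-$ be the decomposition preserved by $K$, with $\dim V_+=2p$. Put $c=p-q$ and $a_k=c+2k-1$ for $1\le k\le q$. We take the standard positive roots, and assign the weights $e_1,\dots,e_c$ and $e_{a_k}$ to $V_+$, and the weights $e_{a_k+1}$ to $V_-$. Then
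\[
\chi=\sum_{i=1}^c(e_1+\dots+e_i)+\sum_{k=1}^qe_{a_k+1},
\]
which is a sum of fundamental weights of $K$. The roots $\gamma_k=e_{a_k}-e_{a_k+1}$ form an initial layer.

For $0\le k\le q$, let $Q_k$ be the parabolic subgroup whose Levi subgroup has the nodes $a_1,\dots,a_k$ and all nodes greater than $c+2k$. The initial layer ends at $Y_{Q_q}$. We claim that one can pass from $Y_{Q_k}$ to $Y_{Q_{k-1}}$ using only letters greater than $a_k$. Take an isotropic flag $(U_i)$ in $Y_{Q_{k-1}}$. The space $U_{a_k-1}$ is the sum of its intersections with $V_+$ and $V_-$. Modulo this space, $U_{a_k}$ is spanned by a vector $v_++v_-$. This vector lies in a plane spanned by a vector from $V_+$ and a vector from $V_-$, and such a plane is isotropic. So $(U_1,\dots,U_{a_k})$ extends to a flag in $Y_{Q_k}$, which proves the claim. Using Lemma~\ref{lem:raise}, we continue the word in this way through $Y_{Q_{q-1}},\dots,Y_{Q_0}$, and then complete it.

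Put $z_i=\xi_0(e_i)$. From $\xi_0(\chi)=0$ we get $z_1=\dots=z_c=0$ and $\sum_kz_{a_k+1}=0$. Evaluating $\xi_0$ on the last fundamental weight of $\Sp_{2p}$ gives $\sum_kz_{a_k}\ge0$. Lemma~\ref{lem:layer} gives $z_{a_k}-z_{a_k+1}\le d_k\le0$. Hence $z_{a_k}=z_{a_k+1}$ and $d_k=0$ for all $k\le q$. By \eqref{eq:rec}, it follows that $\xi_q=\xi_0$.

Suppose by induction that $z_i=0$ for all $i<a_k$, and let $r$ be the index with $Y_r=Y_{Q_{k-1}}$. The weight $\omega$ of $Q_{k-1}$ is a combination of the $e_i$ with $i<a_k$, so Lemma~\ref{lem:levi} gives $\xi_r=0$. The letters $i_{q+1},\dots,i_r$ are all greater than $a_k$, so
\[
z_{a_k}=\xi_0(\omega_{a_k})=\xi_q(\omega_{a_k})=\xi_r(\omega_{a_k})=0 .
\]
Then $z_{a_k+1}=0$ as well. This completes the induction, and $\xi_0=0$.
\end{proof}

It remains to combine the two halves.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Assume (a). The branching algebra of a product of pairs is the tensor product of their branching algebras, and a factor on which $\theta$ is trivial contributes a polynomial ring. So we may assume that the pair lies in one of the families (H), (D), (R) and (C). Proposition~\ref{prop:interior}, Theorem~\ref{thm:criterion} and Proposition~\ref{prop:degeneration} then give (b).

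A flat family of graded algebras preserves the dimensions of the graded pieces, so (b) implies (c).

Assume (c). The fibre of $C$ over $(\lambda,\mu)$ is a rational polyhedron, possibly empty, and it is bounded because $[0:0]=1$. Its $n$-th dilate is the fibre over $(n\lambda,n\mu)$. This gives (d).

Finally, suppose that $\pi_1(K)$ has torsion. By Theorem~\ref{thm:negative}, some irreducible factor has an obstruction. Extending its weights by zero gives an obstruction for $(G,K)$. By Lemma~\ref{lem:notEhrhart}, condition (d) fails.
\end{proof}

\end{document}
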